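\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Optimal scaling of the gauge factor enhancement in heterogeneous tunneling resistors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest gauge factor (GF) of a two-phase composite of period $L$ in which electrons tunnel across gaps of width $d$. The geometry is arbitrary, except that no feature is finer than $d$. If the phases differ in both bulk and shear modulus, the optimal enhancement of GF grows as a power $(L/d)^\gamma$, however small the differences are. If the shear moduli are equal, it is at most logarithmic. For a large stiffness ratio $\kappa$, a universal bound and a matching construction show that $3/2-\gamma$ is of order $\kappa^{-1/2}$. A conductor of finite stiffness can therefore outperform the linear law of perfectly rigid grains.

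\medskip\noindent
PACS number(s) 72.20.Fr, 72.80.Tm, 62.20.Dc
\end{abstract}
\maketitle

\section{Introduction}

The performance of a thick-film resistor (TFR) as a strain sensor is measured by its gauge factor ${\rm GF}=\delta R/R\epsilon$, the relative change of resistance per unit applied strain.\cite{prud} In these materials the current tunnels between conducting grains through thin films of glass. A gap of width $d$ has a resistance proportional to $\exp(2d/\xi)$, where $\xi$ is the localization length, so that
\begin{equation}
{\rm GF}=(2d/\xi)\,A. \label{GF}
\end{equation}
Here $A$ is the ratio of the strain in the gaps to the applied strain. Raising $d/\xi$ costs an exponential increase of $R$, while raising $A$ does not.

Grimaldi, Ryser, and Str\"assler pointed out that stiff grains in a softer glass give $A>1$.\cite{GRS} For a lattice of spheres of diameter $s$ they found $A$ proportional to $N=1+s/d$ when the spheres are rigid. For deformable spheres with $s\gg d$, their approximate treatment gave a saturation at a value proportional to the ratio $B_1/B_0$ of the bulk moduli. Such a local amplification has since entered percolation models\cite{crit} and simulations of granular films.\cite{schwebke} Rigorous work on nearly touching inclusions gives a similar picture. For smooth grains with fixed moduli the strain stays bounded as the gap closes.\cite{LN} For a pair of strictly convex grains it grows at most linearly in $N$ if they are rigid,\cite{BLL} and Li and Zhang have recently extended this estimate to sufficiently stiff grains.\cite{LZ}

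Other geometries concentrate strain more strongly. Power-law singularities occur at corners\cite{bogy} and at the centers of radially anisotropic spheres.\cite{schul,milton} Ne\v{c}as and \v{S}t\'{\i}pl, adapting an example of De Giorgi, found an anisotropic medium in which even the displacement is unbounded.\cite{NS} Milton and Cherkaev showed that any anisotropy can be built from two phases as their contrast tends to infinity.\cite{MC} To our knowledge, however, the largest $A$ allowed by two given materials and a given ratio of lengths has not been estimated.

In this paper we bound this optimum from both sides. Let $A_N$ be the largest $|A|$ over all microstructures of period $L=Nd$ with no feature finer than $d$. Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\ln A_N/\ln N$ as $N\to\infty$. For a conductor (phase 1) with larger bulk and shear moduli than the glass (phase 0), we prove that
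\begin{align}
\gamma_+&\le\frac32-\sqrt{\frac{(7-\sqrt{33})\,\mu_0}{\lambda_1+2\mu_1}},\label{up}\\
\gamma_-&\ge\frac32-\sqrt{\frac{27\,(7\lambda_0+18\mu_0)}{8Y_1}},\label{low}
\end{align}
where $\lambda_i,\mu_i$ are the Lam\'e coefficients and $Y_i$ is Young's modulus. At fixed Poisson ratios both square roots are of order $\kappa^{-1/2}$, with $\kappa=\mu_1/\mu_0$. This fixes the limiting exponent $3/2$ and the rate at which it is approached. We also prove that, whenever $B_1\ne B_0$,
\begin{equation}
\gamma_->0\ \text{ if }\mu_1\ne\mu_0,\qquad
\gamma_+\le0\ \text{ if }\mu_1=\mu_0. \label{dich}
\end{equation}
These results hold for every nonzero applied strain tensor. The next section defines the model and derives the upper bounds. Sections \ref{amp} and \ref{res} construct the resistors.

\section{Model and basic limits of strain amplification}
\label{model}

We divide a cubic cell of side $L=Nd$, $N\ge2$, into cubes of side $d$, called voxels. Each voxel is filled with glass or conductor, and the cell is repeated periodically. The phases are perfectly bonded, isotropic and linearly elastic, with tensors $\mathsf C_i$, $\mu_i>0$ and $\lambda_i\ge0$. We write $B_i=\lambda_i+2\mu_i/3$ and $M_i=\lambda_i+2\mu_i$. The subscripts $+$ and $-$ on a modulus denote the larger and the smaller of its two values.

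The displacement $u$ equals $\bar e x$ plus a periodic field, where $\bar e\neq0$ is the macroscopic strain. The local strain is $e=e(u)$, and the stress $\sigma=\mathsf Ce$ is divergence free. We set $|e|^2=e_{ij}e_{ij}$ and $\epsilon=|\bar e|$. The mean and the $L^2$ norm on a set $U$ are $\langle\cdot\rangle_U$ and $\|\cdot\|_U$. The ball of center $x$ and radius $r$ is $D(x,r)$. The letters $C$ and $c$ denote positive constants independent of $N$.

As in Ref.~\onlinecite{GRS}, we neglect the resistance of the conductor, retain only the narrowest gaps, and let the strain act only on the tunneling exponent. A junction $J$ is thus a glass voxel with conductor on two opposite faces, of normal $n$. Its resistance changes by $\delta R_J/R_J=(2d/\xi)\langle e_{nn}\rangle_J$. The currents minimize the dissipated power, so to first order Eq.~(\ref{GF}) holds with
\begin{equation}
A=\frac1\epsilon\sum_Jw_J\langle e_{nn}\rangle_J,\qquad \sum_Jw_J=1, \label{A}
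\end{equation}
where $w_J\ge0$ is the fraction of the power dissipated in $J$. For given $\bar e$, we define $A_N$ as the maximum of $|A|$ over all fillings with finite nonzero resistance along $x_1$.

The exponent $3/2$ has a simple origin. The elastic energy of a cell is at most of order $B_+\epsilon^2L^3$, while a junction with strain $A\epsilon$ stores at least of order $Y_0A^2\epsilon^2d^3$. Hence $|A|\le CN^{3/2}$. To reach this value, a finite fraction of the energy would have to be delivered to one voxel. We now show that some of it is left behind at every intermediate scale.

\subsection{Arbitrary moduli}

We use a differential inequality for the energy, as in proofs of Saint-Venant's principle\cite{toupin} and of planar regularity and decay estimates.\cite{PS,FRT} Let $e_T$ be the part of $e$ tangent to a sphere of radius $r$ with normal $n$. We first prove that
\begin{equation}
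r^2\!\oint|e_T|^2\ge t_*\min_{u_0}\oint|u-u_0|^2,\quad t_*=\frac{7-\sqrt{33}}2, \label{korn}
\end{equation}
where $u_0$ runs over the rigid motions. Inequalities of this type are known for elliptic membranes,\cite{CL} but we need the constant.

Take $r=1$. Both quadratic forms are invariant under rotations and reflections, so they split over vector spherical harmonics. Let $H$ be a normalized spherical harmonic of degree $l$, and let $\Lambda=l(l+1)$. Then $\oint|\nabla H|^2=\Lambda$ and, by Bochner's formula, $\oint|\nabla\nabla H|^2=\Lambda(\Lambda-1)$.

For $u=n\times\nabla H$ one has $\oint|e_T|^2=\frac12(\Lambda-2)\oint|u|^2$. This field is a rotation for $l=1$, and the factor is at least 2 for $l\ge2$.

For $u=a\nabla H+bHn$ one has $e_T=a\nabla\nabla H+bHP$, where $P=I-n\otimes n$. Therefore
\begin{equation}
\oint|e_T|^2=\Lambda(\Lambda-1)a^2-2\Lambda ab+2b^2,
\end{equation}
while $\oint|u|^2=\Lambda a^2+b^2$. For $l=0$ the ratio is 2. For $l=1$ we make $a=0$ by subtracting a translation, and the ratio is again 2. For $l\ge2$ and $t<1$, the form $\oint(|e_T|^2-t|u|^2)$ is nonnegative exactly when its determinant is, that is, when
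\begin{equation}
\Lambda(1-t)\ge(1+t)(2-t).
\end{equation}
The worst case is $\Lambda=6$, where this reads $t^2-7t+4\ge0$. The smaller root is $t_*$, which proves Eq.~(\ref{korn}).

Next, let $\sigma_{nT}$ be the tangential part of the traction $\sigma n$. In either phase Hooke's law gives
\begin{align}
\sigma:e&=\frac{\sigma_{nn}^2}{M}+\frac{|\sigma_{nT}|^2}{\mu}+2\mu|e_T|^2+\frac{2\lambda\mu}{M}(\tr e_T)^2\nonumber\\
&\ge|\sigma n|^2/M_++2\mu_-|e_T|^2. \label{split}
\end{align}
Define ${\cal E}(r)=\int_{D(x,r)}\sigma:e$. For almost every $r$, equilibrium gives ${\cal E}(r)=\oint\sigma n\cdot(u-u_0)$ for all rigid $u_0$. With norms taken on the sphere, Eqs.~(\ref{korn}) and (\ref{split}) yield
\begin{align*}
{\cal E}&\le r\,t_*^{-1/2}\,\|\sigma n\|\,\|e_T\|,\\
{\cal E}'&\ge2\,(2\mu_-/M_+)^{1/2}\,\|\sigma n\|\,\|e_T\|.
\end{align*}
Hence
\begin{equation}
r{\cal E}'\ge2\beta{\cal E},\qquad \beta=\sqrt{(7-\sqrt{33})\,\mu_-/M_+}<1, \label{mono}
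\end{equation}
and ${\cal E}(r)/r^{2\beta}$ is nondecreasing.

Now center the balls on a junction. In the glass $\sigma:e\ge Y_0e_{nn}^2$, so $Y_0d^3\langle e_{nn}\rangle_J^2\le{\cal E}(\sqrt3d/2)$. The trial field $u=\bar ex$ shows that ${\cal E}(L/2)\le3B_+\epsilon^2L^3$. By Eqs.~(\ref{mono}) and (\ref{A}),
\begin{equation}
A_N\le3\,(B_+/Y_0)^{1/2}\,N^{3/2-\beta}. \label{bound}
\end{equation}
This holds for every $N\ge2$ and implies Eq.~(\ref{up}). The proof of Eq.~(\ref{mono}) used neither periodicity nor any property of the grain shapes.

\subsection{Equal shear moduli}

For $\mu_1=\mu_0$ the elastic problem is solvable in any geometry.\cite{hill63} If $u=\bar ex+\nabla\phi$ with $\phi$ periodic, then $\nabla\cdot\sigma=\nabla(M\tr e)$. Equilibrium therefore holds when
\begin{equation}
\nabla^2\phi=\left(\frac{1}{M\langle1/M\rangle}-1\right)\tr\bar e,
\end{equation}
where the mean is over the cell. The right side is bounded by $C\epsilon$. The Calder\'on--Zygmund inequality\cite{stein} gives $\langle|e|^p\rangle^{1/p}\le Cp\,\epsilon$ for all $p\ge2$. By H\"older's inequality, $\langle|e|\rangle_J\le CpN^{3/p}\epsilon$. Choosing $p=3\ln N$ we obtain
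\begin{equation}
A_N\le C\ln N, \label{log}
\end{equation}
which proves the second half of Eq.~(\ref{dich}).

\section{Spherical strain amplifiers}
\label{amp}

We call a periodic or laminated mixture of the two phases \emph{axial} if its effective tensor $\mathsf C^*$ maps each strain $e=\diag(b,b,a)$ to a stress of the same form. For these strains we write
\begin{equation}
e:\mathsf C^*e=Q(a,b)=q_{11}a^2+2q_{12}ab+q_{22}b^2.
\end{equation}
Fill the shell $1<r<K$ with an axial mixture whose axis is everywhere radial. Put glass in the core $r<1$ and in the outer region $K<r<SK$, where $K,S>1$.

Let $u$ be any equilibrium field in $D=D(0,SK)$, not necessarily symmetric, and let $U(r)$ be the spherical mean of $u\cdot n$. The spherical means of $e_{nn}$ and $\tr e_T$ are $U'$ and $2U/r$. The stress of a radial test field is a combination of $n\otimes n$ and $P$ with radial coefficients. Testing equilibrium with such fields therefore shows that $U$ makes $\int Q(U',U/r)r^2dr$ stationary. In each region
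\begin{equation}
q_{11}(r^2U')'=(q_{22}-q_{12})U,
\end{equation}
and $U$ and $q_{11}U'+q_{12}U/r$ are continuous at the interfaces. The solutions are $r^{-1/2\pm\omega}$, with
\begin{equation}
\omega^2=\frac{Q(-1/2,1)}{Q(1,0)}. \label{omega}
\end{equation}
An isotropic medium has $\omega=3/2$. For the shell we set $\gamma_*=3/2-\omega$.

In the core $U=r\tr e(0)/3$, because $\tr e$ is harmonic there. Matching at $r=1$ bounds both coefficients in the shell by $C|\tr e(0)|$. At $r=K$, the quantities $|U|/r$ and $|U'|$ are then at most $CK^{-\gamma_*}|\tr e(0)|$. Outside the shell $U=a'r+b'K^3/r^2$, and matching gives the same bound for $|a'|$ and $|b'|$. Since $\langle\tr e\rangle_D=3U(SK)/(SK)$, we conclude that
\begin{equation}
|\langle\tr e\rangle_D|\le C_*K^{-\gamma_*}|\tr e(0)|, \label{gain0}
\end{equation}
with $C_*$ independent of $K$ and $S$. The shell thus multiplies the dilatation by at least $K^{\gamma_*}/C_*$, whatever its surroundings.

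To return to two actual phases we use a standard result of homogenization theory.\cite{FM,allaire} A medium which at each point is a mixture of two phases is the limit of a sequence of two-phase structures, in the sense that weak $H^1$ limits of their equilibrium fields are equilibrium fields of that medium. The structures may be taken polyhedral, since convergence of the coefficients in measure implies convergence in this sense.

It follows that for any $K$, $S$ and $\tau>0$ there is a polyhedral two-phase filling of the shell for which all equilibrium fields in $D$ obey
\begin{equation}
|\langle\tr e\rangle_D|\le C_*K^{-\gamma_*}|\tr e(0)|+\tau\langle|e|^2\rangle_D^{1/2}. \label{gain}
\end{equation}
Otherwise each structure of the sequence would carry a field with $\langle|e|^2\rangle_D=1$ violating Eq.~(\ref{gain}). By Korn's inequality a subsequence converges weakly, modulo rigid motions. The means of $\tr e$ over $D$ and over the core converge, so the limit would violate Eq.~(\ref{gain0}). We call a structure satisfying Eq.~(\ref{gain}) an \emph{amplifier}.

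It remains to find mixtures with small $\omega$. We give one family for general moduli and one mixture for high contrast.

\subsection{Fibers and layers}

Let $f$ be the volume fraction of conductor. A bar on a modulus or on $Q$ denotes the volume average of its values in the two phases, and $\Delta X=X_1-X_0$. We also set $k_i=\lambda_i+\mu_i$.

Consider the assemblage of conducting cylinders coated with glass and parallel to the axis.\cite{HR} At distance $\varrho$ from the center of a coated cylinder of unit radius, the transverse displacement is $[b+(1-f)g]\varrho$ in the conductor and $(b-fg)\varrho+fg/\varrho$ in the coating. Continuity of the traction gives
\[
2[(1-f)k_1+fk_0+\mu_0]\,g=-(a\Delta\lambda+2b\Delta k).
\]
The mixture is axial, with
\begin{align}
Q&=\bar Q-F(a\Delta\lambda+2b\Delta k)^2,\nonumber\\
F&=\frac{f(1-f)}{(1-f)k_1+fk_0+\mu_0}. \label{fib}
\end{align}
For layers normal to the axis, continuity of $\sigma_{33}$ gives instead
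\begin{align}
Q&=\bar Q-F(a\Delta M+2b\Delta\lambda)^2,\nonumber\\
F&=\frac{f(1-f)}{(1-f)M_1+fM_0}. \label{lay}
\end{align}
In both cases Eq.~(\ref{omega}) becomes
\begin{equation}
\gamma_*=\frac32\left[1-\sqrt{\frac{\bar M-F(\Delta B+\zeta\Delta\mu)^2}{\bar M-F(\Delta B-\zeta\Delta\mu)^2}}\,\right], \label{gstar}
\end{equation}
with $\zeta=2/3$ for fibers and $\zeta=-4/3$ for layers. Thus for $0<f<1$, fibers give $\gamma_*>0$ when $\Delta B\,\Delta\mu>0$, and layers give $\gamma_*>0$ when $\Delta B\,\Delta\mu<0$.

\subsection{$\mu_1/\mu_0\gg1$ limit}

By Eq.~(\ref{omega}), the mixture should yield easily to the strain $e_*=\diag(1,1,-1/2)$ and yet carry an axial load. Rods along the directions
\[
t_\pm=(\pm\sqrt{1/3},\,0,\,\sqrt{2/3})
\]
do both, because $t_\pm\cdot e_*t_\pm=0$. In the shell such rods spiral toward the center. We assemble them by three laminations on widely separated scales.

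First, form the material $L_\pm$ from layers of conductor (fraction $2/3$) and glass (fraction $1/3$) parallel to $t_\pm$ and $\hat x_2$. Second, laminate $L_+$, $L_-$ and glass, with normal $\hat x_2$ and fractions $1/4$, $1/4$ and $1/2$. Third, laminate with normal $\hat x_3$ equal amounts of four copies of the result, rotated about $\hat x_3$ by multiples of $90^\circ$. The tensor of a laminate does not depend on the order of its layers. The final tensor therefore has a fourfold axis, and the mixture is axial.

We bound $Q$ by the two minimum principles of elasticity. In each lamination the trial strains must have the same in-plane components in all layers, and the trial stresses must have the same traction.\cite{milton}

The strain $e'=\diag(1,0,-1/2)$ has no components in the plane of $t_\pm$ and $\hat x_2$. We may thus take zero strain in the conductor and $3e'$ in the glass of $L_\pm$. In the glass added in the second lamination we take $\diag(1,2,-1/2)$. The mean is $e_*$, which is the same for the four copies. Hence
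\begin{align}
Q(-\tfrac12,1)&\le\frac32\Big(\frac{\lambda_0}4+\frac{5\mu_0}2\Big)+\frac12\Big(\frac{25\lambda_0}4+\frac{21\mu_0}2\Big)\nonumber\\
&=\tfrac12(7\lambda_0+18\mu_0).
\end{align}

As trial stress we take $\frac92\,t_\pm\otimes t_\pm$ in the conductor and zero in the glass. Its traction vanishes in the first two laminations. The conductor fills one third of the volume, so the mean stress is $\diag(1/2,0,1)$. The four copies have the same traction $\hat x_3$ in the third lamination. The final mean stress thus has $\sigma_{33}=1$ and $\sigma:(\mathsf C^*)^{-1}\sigma\le27/(4Y_1)$. The Cauchy--Schwarz inequality gives $Q(1,0)\ge4Y_1/27$, and therefore
\begin{equation}
\gamma_*\ge\frac32-\sqrt{\frac{27\,(7\lambda_0+18\mu_0)}{8Y_1}}. \label{spiral}
\end{equation}
This inequality is valid at every contrast.

\section{Resistors with finite resolution}
\label{res}

A single amplifier extending from $d$ to $L$ might need features much finer than $d$. It also has no electrical circuit. We overcome both difficulties by nesting copies of one fixed amplifier. The result is the following.

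\emph{Let $\mu_1\neq\mu_0$. Then $\gamma_-\ge\gamma_*$ for every axial mixture.}

Together with Eqs.~(\ref{gstar}) and (\ref{spiral}), this proves Eq.~(\ref{low}) and the first half of Eq.~(\ref{dich}).

We use three standard estimates, whose constants depend only on the moduli.\cite{giaq}

(a) If the phases are changed on a set $W$, the strain changes by $\delta e$ with $\|\delta e\|_{\rm cell}\le C\|e\|_W$. This follows by testing the difference of the two equilibrium equations with $\delta u$.

(b) In a glass ball of radius $\rho$, $\tr e$ is harmonic. On the concentric ball of radius $\rho/2$, the quantity $|e|+\rho|\nabla e|$ is at most $C$ times the root mean square (rms) strain in the whole ball.

(c) For some $q>0$, any arrangement of the phases, and any $W\subset D(x,3\rho/2)$,
\[
\|e\|_W\le C(|W|/\rho^3)^q\,\|e\|_{D(x,2\rho)}.
\]
This is Meyers' higher integrability estimate, combined with the inequalities of Korn and H\"older.

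\subsection{Cascade of amplifiers}

We call a glass ball $D(x,\rho)$ a \emph{pocket} of strength $h=|e(x)|>0$ if two conditions hold. First, the rms strain in $D(x,2\rho)$ is at most $4h$. Second, the only conductor in $D(x,2\rho)$ consists of two thin leads, which stop just outside the pocket at $x\pm\rho\hat x_1$. The leads come from the centers of the two cell faces normal to $\hat x_1$. They are separated from each other and from all other conductor in the cell by more than one voxel.

Start from a cell of glass with two straight leads of radius $\eta L/4$. By (a) and (b), for small $\eta$ the central ball of radius $L/4$ is a pocket with $h\ge\epsilon/2$. If $\gamma_*\le0$ we pass directly to Sec.~\ref{gaps}, which gives $A_N\ge c$.

Otherwise fix $0<\gamma<\gamma_*$. We show in four steps that a pocket with $\eta\rho\ge10d$ can be replaced by a new one satisfying
\begin{equation}
h'\rho'^{\gamma}\ge h\rho^\gamma,\qquad\theta\rho\le\rho'\le\rho/2. \label{step}
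\end{equation}
The constants $\alpha,S,\tau,K,\theta,\eta$ below are chosen in this order. None depends on the pocket, on its surroundings, or on $N$.

\emph{Step 1: conversion into dilatation.} The strain $E=e(x)$ may be a pure shear, about which Eq.~(\ref{gain}) says nothing. We therefore insert at $x$ a conducting sphere of radius $\alpha\rho$.

Measure lengths in units of $\alpha\rho$ and strains in units of $h$. By (b), the old strain is $E+O(\alpha)$ on bounded sets. By (a), $\|\delta e\|\le C$. Along any sequence of pockets with $\alpha\to0$, a subsequence of the new fields therefore converges weakly to an equilibrium field for a unit sphere in infinite glass, with $e-E$ square integrable and $|E|=1$. This field is unique, since by Eq.~(\ref{mono}) an equilibrium field of finite energy in all space has zero strain. It is thus Eshelby's solution.\cite{eshelby}

In that solution $(\mathsf C_1-\mathsf C_0)e$ is constant in the sphere. Its deviatoric part is $mE'$, where $E'$ is the deviator of $E$, and $m\ne0$ because $\mu_1\ne\mu_0$. Solving $\partial_i\partial_j\sigma_{ij}=0$ for $\tr e$ gives, outside the sphere,
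\begin{equation}
\tr e(rn)=\tr E+\frac{m\,n\cdot E'n}{M_0r^3}.
\end{equation}
The extreme eigenvalues of $E'$ have opposite signs and magnitudes at least $|E'|/\sqrt6$. We can therefore choose $n$ so that the two terms do not cancel and $|\tr e(2n)|\ge2c_0$, where $c_0>0$ depends only on the moduli.

Weak convergence preserves the means of $\tr e$ over balls. Hence a sufficiently small fixed $\alpha$ has the following property, in the original units. There is a point $y=x+2\alpha\rho n$ such that on the glass ball $D'=D(y,\alpha\rho/2)$
\begin{equation}
|\langle\tr e\rangle_{D'}|=|\tr e(y)|\ge c_0h,\qquad|e|\le Ch. \label{conv}
\end{equation}
The last bound follows from (a) and (b) on $D(y,\alpha\rho)$.

\emph{Step 2: amplification.} Insert an amplifier, scaled so that its ball $D$ coincides with $D'$. The change affects at most a fraction $S^{-3}$ of $D'$. By (a) and Eq.~(\ref{conv}), the rms of $\delta e$ on $D'$ is at most $CS^{-3/2}h$. We fix $S$ so large that $|\langle\tr e\rangle_{D'}|\ge c_0h/2$ still holds. We then fix $\tau$ so that the last term of Eq.~(\ref{gain}) is at most $c_0h/4$. Neither choice depends on $K$. The glass core has radius $r=\alpha\rho/(2SK)$, and Eq.~(\ref{gain}) gives
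\begin{equation}
|e(y)|\ge cK^{\gamma_*}h, \label{core}
\end{equation}
with $c$ independent of $K$.

\emph{Step 3: choice of the new center.} The strain in the core need not be nearly uniform, so we use the point selection familiar from blow-up arguments. Let $t(z)=r/2-|z-y|$, and let $z$ maximize $|e(z)|\,t(z)^\gamma$ on $D(y,r/2)$. Put $\rho'=t(z)/4$. Comparison with the point $y$ gives
\begin{equation}
|e(z)|\rho'^\gamma\ge cK^{\gamma_*-\gamma}h\rho^\gamma\ge2h\rho^\gamma, \label{pick}
\end{equation}
once $K$ is fixed large enough. By (b), $|e(z)|\le CK^{3/2}h$, so Eq.~(\ref{pick}) also gives $\rho'\ge\theta\rho$ for some $\theta=\theta(K)>0$. On $D(z,2\rho')$ the weight $t$ is at least $t(z)/2$. Hence $|e|\le2^\gamma|e(z)|\le3|e(z)|$ on that ball.

\emph{Step 4: wiring.} Prolong the two leads to $z\pm\rho'\hat x_1$. We use curves of length at most $C\rho$ which avoid $D(z,\rho')$ and stay a distance $c\rho'$ apart. Give the new pieces radius $\eta\rho$, and replace by glass all other conductor within a further distance $\eta\rho$, apart from the old leads. Then assign to each voxel the phase at its center, keeping $D(z,\rho')$ free of conductor. Since $\eta\rho\ge10d$, the leads remain connected and insulated.

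The sphere and the amplifier are scaled copies of fixed shapes, so their interfaces have area at most $C\rho^2$. This step therefore changes a set $W\subset D(x,3\rho/2)$ with $|W|\le C\eta\rho^3$. By (a), the bound $\|e\|_{D(x,2\rho)}\le Ch\rho^{3/2}$ has survived Steps 1 and 2. Estimates (a) and (c) then give
\begin{equation}
\|\delta e\|_{\rm cell}\le C\eta^qh\rho^{3/2}. \label{wire}
\end{equation}
Recall that $\rho'\ge\theta\rho$ and $|e(z)|\ge2h$. For small $\eta$, the rms of $\delta e$ on $D(z,2\rho')$ is thus below $|e(z)|/10$, and by (b) so is $|\delta e(z)|$. Hence $D(z,\rho')$ is a pocket, and Eq.~(\ref{step}) holds.

We repeat the four steps as long as $\rho\ge10d/(\eta\theta)$. For large $N$ the last pocket has $10d/\eta\le\rho<10d/(\eta\theta)$. Since $h\rho^\gamma$ never decreases, its strength satisfies
\begin{equation}
h\ge c\,\epsilon N^\gamma. \label{last}
\end{equation}

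\subsection{Tunneling gaps}
\label{gaps}

We must now insert junctions without relaxing this strain. Apply Step 1 once more and set $E=e(y)$. By Eq.~(\ref{conv}), some diagonal component, say $E_{33}$, has magnitude at least $c_0h/3$. Place at $y$ a stack of square layers normal to $\hat x_3$, each one voxel thick. The layers are alternately conductor and glass, and the outer two are conducting.

For a small fixed $\delta$, let the side of the stack be $\ell=\delta\alpha\rho$ and its height be $t=\delta^4\ell$, up to rounding to the grid. Its volume is $V=t\ell^2$. We also define $w=\delta^2\ell$. We shall choose $\delta$ before $\eta$, so that $d\ll t$.

There is a unique vector $v$, with $|v|\le Ch$, such that
\[
T=\mathsf C_1(E+v\odot\hat x_3)-\mathsf C_0E
\]
satisfies $T\hat x_3=0$. Here $\odot$ is the symmetrized tensor product. Let $\psi(x_3)$ have slope 1 at the heights of the conducting layers and slope 0 elsewhere, with $|\psi|\le t$. Let $\varphi$ be a cutoff equal to 1 on the stack, except on a lateral rim of width $w$. It vanishes outside the concentric box of base $\ell\times\ell$ and height $3w$, and $|\nabla\varphi|\le C/w$. As an approximate new displacement we take $u+v\psi\varphi$.

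Its stress differs from the old stress by $\psi'\varphi T$ plus three errors. The term $\psi\nabla\varphi$ has $L^2$ norm at most $Ch(t/w)(\ell^2w)^{1/2}$. The rim contributes at most $Ch(t\ell w)^{1/2}$. By (b), the variation of the old strain over the stack contributes at most $C\delta hV^{1/2}$. Each of the three is thus at most $C\delta hV^{1/2}$.

Because $T\hat x_3=0$, the divergence of $\psi'\varphi T$ is $\psi'T\nabla\varphi$. It is supported in the rim and has norm at most $C(h/w)(t\ell w)^{1/2}$. For any test displacement $\tilde u$, the Korn and trace inequalities in a cube of side $\ell$ give a rigid $u_0$ with $\|\tilde u-u_0\|_{\rm stack}\le C(t\ell)^{1/2}\|e(\tilde u)\|$. Integrating by parts,
\begin{equation}
\Big|\int\psi'\varphi\,T:e(\tilde u)\Big|\le C\delta hV^{1/2}\|e(\tilde u)\|.
\end{equation}
Take for $\tilde u$ the difference between the true and the approximate displacements. It follows that their strains differ by at most $C\delta hV^{1/2}$ in norm.

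In the glass layers $\psi'=0$, and these layers fill at least a third of the stack. The mean of $e_{33}$ over them is therefore $E_{33}+O(\delta h)$. We fix $\delta$ so that its magnitude is at least $c_0h/4$.

Finally, we connect the leads from above and below to the centers of the outer layers, as in Step 4. The volume $V$ is a fixed fraction of $\rho^3$. By Eq.~(\ref{wire}), for small $\eta$ the magnitude of the mean remains at least $c_0h/5$.

The only current path through the cell is now lead, stack, lead. All glass voxels of the stack dissipate the same power. Equation (\ref{A}) gives $|A|\ge c_0h/(5\epsilon)$, and Eq.~(\ref{last}) gives $A_N\ge cN^\gamma$ for all large $N$. Since $\gamma<\gamma_*$ was arbitrary, $\gamma_-\ge\gamma_*$, as claimed.

\section{Discussion and Conclusions}

Optimizing the geometry changes the picture obtained from spherical grains in three ways.

(i) The ratio $B_1/B_0$ does not limit the enhancement. By Eq.~(\ref{dich}), when $B_1\ne B_0$ it is the shear contrast that decides between power-law and at most logarithmic growth. As an example, take both Poisson ratios equal to $1/4$ and $\kappa=5$, close to the contrast quoted for RuO$_2$ in glass.\cite{GRS} Fibers with $f=1/2$ give $\gamma_-\ge\frac32(1-\sqrt{371/531})>0.24$.

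(ii) The rigid-grain law $A\propto1+s/d$ is not a limit either. For the same Poisson ratios, Eqs.~(\ref{up}) and (\ref{low}) give
\begin{equation}
\frac32-\frac{5.81}{\sqrt\kappa}\le\gamma_-\le\gamma_+\le\frac32-\frac{0.64}{\sqrt\kappa}. \label{num}
\end{equation}
The exponent exceeds 1 for $\kappa>135$, and lies between $1.31$ and $1.48$ for $\kappa=10^3$. Such contrasts are typical of hard conductors in polymers rather than in glass. When $\gamma_->1$ the spiral rods act as levers, and a single gap changes its width by more than the whole cell changes its length.

(iii) The gain does not require a larger resistance. The stack at the end of the cascade has a bounded number of voxels, so the resistance of a cell stays within constant factors of that of one junction as $N$ grows.

The upper bound (\ref{bound}) is explicit at every $N$. The lower bounds are asymptotic, and we have not estimated how large $N$ must be. They concern the magnitude of the linear response in designed structures, and do not predict the GF of a fired paste. We have not shown that $\gamma_-=\gamma_+$. The coefficients in Eq.~(\ref{num}) differ by a factor of about nine, and this factor grows if either phase is nearly incompressible.

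In conclusion, we have bounded the gauge factor of a two-phase tunneling composite over all geometries, and constructed resistors which match the bound at high contrast. The optimal enhancement scales as $(L/d)^\gamma$, with $3/2-\gamma$ of order $(\mu_0/\mu_1)^{1/2}$.

\end{document}
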